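\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\TT{{\mathcal T}}
\newcommand\EE{{\mathbf E}}
\newcommand\HH{{\mathbf H}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\inj{\operatorname{inj}}
\newcommand\area{\operatorname{area}}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\Supp{\operatorname{Supp}}

\begin{document}

\title[A displacement theorem for the Weil--Petersson metric]
{A displacement theorem for the Weil--Petersson metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
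Two mapping classes that form a basis of a free group cannot both move a point of
Teichm\"uller space by less than an absolute constant in the Weil--Petersson metric.
The Margulis lemma, in contrast, holds with no constant independent of the genus.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus $g \ge 2$, $\Mod$ is its mapping
class group, and $\TT$ is its Teichm\"uller space with the Weil--Petersson distance $d$.
A constant is called absolute if it depends on nothing, in particular not on $g$.
Our aim is to decide whether the Margulis lemma and the $\log 3$ theorem of
Culler and Shalen (see \cite{CS}, \cite{ACCS}) have analogues for $\TT$ that are uniform
in the genus.

\begin{question}\label{quest}
Is there an absolute constant $\varepsilon > 0$ such that, whenever
$\varphi, \psi \in \Mod$ both move some point of $\TT$ by less than $\varepsilon$,
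\begin{itemize}
\item[(1)] the group $\langle \varphi, \psi\rangle$ is virtually abelian, or at least
\item[(2)] $\varphi, \psi$ do not form a basis of a free group of rank two?
\end{itemize}
\end{question}

We have not found the question in print in this form, but its counterpart for one mapping
class is well understood. Daskalopoulos and Wentworth \cite{DW} showed that non-zero
translation lengths are bounded below in each genus. Brock and Bromberg \cite{BB} showed
that the least translation length of a pseudo-Anosov class has order $g^{-1/2}$.
For subgroups, the results of Mangahas \cite{Ma} on growth and of Fujiwara and Tanaka
\cite{FT} on drift concern a fixed surface. Estimates for $d$ with absolute constants are
known for the systole function (Wu \cite{Wu}) and for the distance between boundary strata
(Bridgeman and Bromberg \cite{BrB}).

Since one element can have translation length of order $g^{-1/2}$, a positive answer to (2)
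cannot come from looking at the generators separately. The usual proofs of the Margulis
lemma do not apply either, because the dimension of $\TT$ grows and its curvature is not
bounded below. A further obstacle is that a surface of large genus need not have any closed
geodesic of bounded length with which to detect the displacement.

We answer both parts of Question \ref{quest}. For a symmetric probability measure $\mu$ on
a countable group $\Gamma$, let $r(\mu)$ be the spectral radius, that is, the norm of
convolution by $\mu$ on $\ell^2(\Gamma)$. The following statement combines
Theorem \ref{gap} and Example \ref{example}.

\begin{theorem}\label{main}
There are absolute constants $c, C > 0$ with the following properties.
\begin{itemize}
\item[(1)] For every $X \in \TT$ and every symmetric probability measure $\mu$ on $\Mod$,
$$\sum_{\varphi} \mu(\varphi)\, d(X, \varphi X)^2 \ge c\,(1 - r(\mu)).$$
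In particular, if $\varphi, \psi$ form a basis of a free group of rank two, then
$d(X, \varphi X)^2 + d(X, \psi X)^2 \ge (2 - \sqrt 3)\,c$.
\item[(2)] For every $g \ge 3$ there are $X \in \TT$ and $\varphi, \psi \in \Mod$, both
moving $X$ by less than $C/\sqrt g$, such that $\langle \varphi, \psi \rangle$ contains a
non-abelian free group.
\end{itemize}
\end{theorem}

So the answer to Question \ref{quest} is no for (1) and yes for (2).
The inequality comes from an equivariant map of $\TT$ into the unit sphere of
$\ell^2(\Omega)$, where $\Mod$ acts on the set $\Omega$ with virtually abelian stabilizers.
The point is that its Lipschitz constant is absolute (Theorem \ref{lip}).
The use of square roots of probability measures to map a space into a Hilbert sphere is due
to Besson, Courtois and Gallot \cite{BCG}, following Gromov \cite{Gr}, and the passage to
free groups rests on Kesten's theorem \cite{Ke}. What we add is the choice of the measure,
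which is the law of a random graph drawn on the surface, and the estimate for it.

In Sections 6 and 7 (Theorems \ref{simplicial} and \ref{family}) the same map gives lower
bounds for the volume of cycles in moduli space.

\begin{theorem}\label{second}
There is an absolute constant $c > 0$ such that:
\begin{itemize}
\item[(i)] If $M$ is a closed oriented $k$-manifold and $\rho : \pi_1(M) \to \Mod$ has
amenable kernel, then every smooth $\rho$-equivariant map $\widetilde M \to \TT$ has
Weil--Petersson volume at least $c^k \|M\|/k!$ over $M$. Here $\|M\|$ is the simplicial
volume.
\item[(ii)] Let $f : Y \to B$ be a non-isotrivial fibration of genus $g$ on a smooth complex
projective surface. Let $\HH/\Lambda$ be its base orbifold and $N \subset \Lambda$ the
kernel of its monodromy. Then the modular invariant $\kappa(f)$ satisfies
$$\kappa(f) \ge c \,\lambda_0(\HH/N)\, \area(\HH/\Lambda),$$
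where $\lambda_0$ is the bottom of the spectrum of the Laplacian.
\end{itemize}
\end{theorem}

\begin{remark}
(1) By Example \ref{sharp}, the bound for free bases in Theorem \ref{main} has the right
order in $g$. The same example shows that it does not grow with the rank, unlike the
$\log(2k-1)$ theorem of \cite{ACCS}. Our constants are effective, but we have not tried to
optimize them.

(2) By Theorem \ref{second}(i), a $\pi_1$-injective closed surface of genus $h \ge 2$ in
moduli space has area at least an absolute constant times $h - 1$. No such uniform bound
holds for the length of closed geodesics.
\end{remark}

Finally, we explain the interest of Theorem \ref{second}(ii).

\begin{remark}
The number $\kappa(f)$ is the volume of the foliation defined by $f$. Hacon and Langer
\cite{HL} asked whether volumes of foliated surfaces of general type have a positive lower
bound, and Liu and Tan asked the corresponding question for fibrations; see
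\cite[\S 1]{LZ}. Bounds independent of $g$ are known when the foliation has positive
geometric genus (Guo, Hu and L\"u \cite{GHL}) and when $f$ is hyperelliptic (L\"u and Zhang
\cite{LZ}). Theorem \ref{second}(ii) gives such a bound whenever the critical exponent of
$N$ stays away from $1$, for instance when the monodromy is injective. It does not settle
these questions in general; see Remark \ref{last}.
\end{remark}

\section{Preliminaries and two examples}

A tangent vector to $\TT$ at a hyperbolic metric $m$ is a symmetric $2$-tensor $h$ which is
the real part of a holomorphic quadratic differential. Let $|h|$ be its pointwise operator
norm and put $\|h\|^2 = \int_S |h|^2 dA$. This is the Weil--Petersson norm; other
normalizations differ from it by an absolute factor. We write $B(x,r)$ for a metric ball,
$|B_r|$ for the area of a disc of radius $r$ in the hyperbolic plane $\HH$, and $\inj(x)$
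for half the length of a shortest essential loop at $x$.

We use three standard facts.

\smallskip\noindent
(F1) Every smooth path in $\TT$ is represented by a smooth path of hyperbolic metrics $m_s$
such that $h_s = \partial_s m_s$ is the real part of a holomorphic quadratic differential
(see \cite{Tr}). Since $h_s$ is trace free, {\it the area form of $m_s$ does not depend on
$s$}.

\smallskip\noindent
(F2) The simple closed geodesics of length at most $2 \operatorname{arcsinh} 1$ have
disjoint annular collars, and $\inj \ge \operatorname{arcsinh} 1 > 0.88$ outside the open
collars \cite[Theorems 4.1.1 and 4.1.6]{Bu}.

\smallskip\noindent
(F3) The completion $\overline{\TT}$ of $\TT$ consists of marked nodal surfaces. The stratum
in which a given multicurve is pinched is the product of the Teichm\"uller spaces of the
punctured components, with the product Weil--Petersson metric (\cite{Mas}, \cite{Wo2}).

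\begin{lemma}\label{mean}
For $h$ as above let $H(x)$ be the supremum of $|h|$ on $B(x,2)$. Then
$\int_S H^2 dA \le C_1 \|h\|^2$ with $C_1$ absolute.
\end{lemma}

\begin{proof}
Lift $h$ to $\HH$. The mean value inequality for holomorphic functions bounds $|h|^2$ at a
point by an absolute constant $C$ times its integral over the unit ball about that point.
Hence $H(x)^2 \le C \int_S n(x,y) |h|^2(y)\, dA(y)$, where $n(x,y)$ counts the lifts of $y$
within distance $3$ of a fixed lift of $x$. The function $n$ is symmetric, so
$\int_S n(x,y)\, dA(x) = |B_3|$. Take $C_1 = C |B_3|$.
\end{proof}

\begin{definition}
A {\it marked graph} is a finite graph $G$ with a continuous map $\iota : G \to S$.
We identify $(G,\iota)$ and $(G',\iota')$ if $\iota'\sigma$ is homotopic to $\iota$ for some
graph isomorphism $\sigma : G \to G'$. A marked graph {\it carries} a closed curve if the
curve is freely homotopic to the image of a closed edge path. Let $\Omega$ be the set of
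marked graphs which carry all the curves of some pants decomposition of $S$. It is
countable, and $\Mod$ acts on it by composition.
\end{definition}

\begin{lemma}\label{stab}
The stabilizer in $\Mod$ of any element of $\Omega$ is virtually abelian.
\end{lemma}

\begin{proof}
The pairs $(\varphi, \sigma)$ with $\varphi\iota$ homotopic to $\iota\sigma$ form a subgroup
of $\Mod \times \operatorname{Aut}(G)$ which projects onto the stabilizer. As
$\operatorname{Aut}(G)$ is finite, the $\varphi$ with $\varphi\iota$ homotopic to $\iota$
have finite index in the stabilizer. They fix the homotopy class of every curve carried by
$G$, so they preserve a pants decomposition. The stabilizer of a pants decomposition
contains its group of Dehn twists ${\bf Z}^{3g-3}$ with finite index.
\end{proof}

The first example proves Theorem \ref{main}(2). As in Penner's construction \cite{Pe}, a
fixed displacement is shared among many copies of one subsurface.

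\begin{example}\label{example}
Let $g \ge 3$ and $\zeta = \exp(2\pi i/g)$. Let $Z$ be the Riemann sphere marked at the
$g$-th roots of unity, with the involutions $a(z) = 1/z$ and $b(z) = \zeta/z$. List the
marked points in the order $1, \zeta, \zeta^{-1}, \zeta^2, \zeta^{-2}, \dots$ and call them
$p_1, \dots, p_g$. Then $b$ and $a$ alternately interchange consecutive points of the list,
$a$ fixes $p_1$, and one of $a, b$ fixes $p_g$.

Attach a copy $T_j$ of the torus ${\bf R}^2/{\bf Z}^2$ to $Z$ by identifying its origin with
$p_j$. This gives a nodal surface of genus $g$. Let $U, V$ be generators of
$\operatorname{SL}_2({\bf Z})$ of orders $4$ and $6$. Extend $a$ and $b$ to the tori as
follows. Whenever $p_j$ and $p_{j+1}$ are interchanged, interchange $T_j$ and $T_{j+1}$ by
the identity of ${\bf R}^2/{\bf Z}^2$. Let $a$ act on $T_1$ by $U$, and let the involution
fixing $p_g$ act on $T_g$ by $V$. Opening the nodes, we lift the two homeomorphisms to
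$\varphi, \psi \in \Mod$.

Some alternating word in $\varphi$ and $\psi$ takes $T_1$ to $T_g$ by the identity. So the
stabilizer of $T_1$ in $\langle \varphi, \psi\rangle$ acts on $H_1(T_1)$ through a group
containing $U$ and $V$. It therefore maps onto $\operatorname{SL}_2({\bf Z})$ and contains a
non-abelian free group.

In the Teichm\"uller space of the punctured torus, fix a path from the fixed point of $U$ to
that of $V$, and let $l$ be its length. Let $\tau_1, \dots, \tau_g$ be equally spaced along
it, including both ends. Give $T_j$ the structure $\tau_j$, and call the resulting point
$X_0 \in \overline{\TT}$. Since $a$ and $b$ are conformal on $Z$, (F3) shows that $\varphi$
and $\psi$ move $X_0$ by at most $l\sqrt g/(g-1) < 2l/\sqrt g$. The strict bound persists at
all points of $\TT$ close enough to $X_0$.
\end{example}

\begin{example}\label{sharp}
Let $\alpha, \beta$ be simple closed curves meeting once, and let $\varphi, \psi$ be the
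squares of the Dehn twists about them. They form a basis of a free group, as their action on
homology shows. Choose $X_0 \in \overline{\TT}$ at which $\alpha$ and the boundary of a
neighbourhood of $\alpha \cup \beta$ are pinched. Then $\varphi$ fixes $X_0$, and by (F3)
the distance $d(X_0, \psi X_0)$ is less than an absolute constant $D$. The elements
$\varphi^n \psi \varphi^{-n}$ $(n \in {\bf Z})$ form a free basis, and each moves $X_0$ by
less than $D$. For finitely many of them the same holds at nearby points of $\TT$.
\end{example}

\section{Preparations: a random graph}

In this section we attach to a hyperbolic metric $m$ a probability measure $P_m$ on
$\Omega$. Lemmas \ref{count} and \ref{local} are the two estimates needed in Section 4.

Put $\delta = 1/20$ and $\chi(u) = \max\{0, \min\{1, u\}\}$. Let $\Pi$ be a Poisson point
process on $S \times [0,\infty)$ with intensity $dA\, dt$. We regard $t$ as time. Almost
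surely the times are distinct, and for each $t$ the set $\Pi_t \subset S$ of positions of
the points with time less than $t$ is finite. For $\xi = (x,t) \in \Pi$ define
\begin{align*}
v_m(\xi) &= \max_{d_m(x,z) \le 2\delta} \ \min\{d_m(z, \Pi_t),\, 2\delta\},\\
a_m(\xi) &= \chi\big(4\inj_m(x) - 2\big)\ \chi\big(v_m(\xi)/\delta - 1\big).
\end{align*}
So $a_m(\xi)$ is positive only if $x$ lies in the thick part, next to a hole left by the
earlier points. This is a softened form of the visibility rule in Matheron's dead leaves
model.

By a {\it pair} we mean $e = \{\xi, \xi'\} \subset \Pi$ with $\xi = (x,t)$, $\xi' = (y,t')$
and $t' < t$. We write $x_e = x$ and put
$$\theta_m(e) = \frac{\pi}{2}\, a_m(\xi)\, a_m(\xi')\, \chi\big(6 - d_m(x,y)/\delta\big)
\ \in [0, \pi/2].$$
If $\theta_m(e) > 0$, then
\begin{equation}\label{active}
\inj_m(x) > 1/2, \qquad d_m(x,y) < 6\delta, \qquad v_m(\xi) > \delta.
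\end{equation}
In particular $x$ and $y$ are joined by a unique shortest geodesic.

\begin{lemma}\label{count}
There is an absolute constant $C_2$ such that, for every measurable function $w \ge 0$ on
$S$,
$$\EE \sum_{e \,:\, \theta_m(e) > 0} w(x_e) \le C_2 \int_S w \, dA.$$
\end{lemma}

\begin{proof}
By the Mecke formula \cite[Theorem 4.4]{LP}, the left side is the integral over
$\xi = (x,t)$ and $\xi' = (y,t')$, with $t' < t$, of $w(x)$ times the probability that
$\theta_m(\{\xi,\xi'\}) > 0$ in the configuration $\Pi \cup \{\xi, \xi'\}$. By
\eqref{active} we may assume that $\inj(x) > 1/2$ and $y \in B(x, 6\delta)$.

The closed ball of radius $2\delta$ about $x$ is an embedded disc. So it has a
$\delta/2$-dense subset $z_1, \dots, z_k$ with $k$ absolute. If $v_m(\xi) > \delta$, then one
of the embedded discs $B(z_i, \delta/2)$ misses $\Pi_t$. This has probability at most
$k \exp(-t|B_{\delta/2}|)$. Integrating in $y$, $t'$ and $t$, we obtain the lemma with
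$$C_2 = k\,|B_{6\delta}| \int_0^\infty t \exp(-t|B_{\delta/2}|)\, dt
= k\,|B_{6\delta}|\,|B_{\delta/2}|^{-2}. \qedhere$$
\end{proof}

Taking $w = 1$, we see that almost surely only finitely many pairs have $\theta_m(e) > 0$.
Given $\Pi$, select each pair $e$ independently with probability $\sin^2\theta_m(e)$. The
selected pairs are the edges of a finite graph $G_m$, whose vertices are their end points.
We mark $G_m$ by sending each edge to the shortest geodesic between the positions of its end
points.

\begin{lemma}\label{carry}
Almost surely $G_m \in \Omega$.
\end{lemma}

\begin{proof}
Fix a pants decomposition containing the short geodesics of (F2). Each of its curves is
homotopic to a closed curve $\gamma$ outside the open collars. Cut $\gamma$ at points $z_j$
into arcs of length at most $\delta$. Let $\xi_j = (x_j, t_j)$ be the earliest point of
$\Pi$ with $d_m(x_j, z_j) \le 2\delta$; it exists almost surely.

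No earlier point lies within $2\delta$ of $z_j$, so $v_m(\xi_j) = 2\delta$. Also
$\inj(x_j) > 0.88 - 2\delta > 3/4$. Thus $a_m(\xi_j) = 1$. Since
$d_m(x_j, x_{j+1}) \le 5\delta$, either $\xi_j = \xi_{j+1}$, or these two points form a pair
with $\theta_m = \pi/2$, which is selected. So the $\xi_j$ trace a closed edge path. The
quadrilateral $z_j z_{j+1} x_{j+1} x_j$ has length at most $10\delta < 2\inj(z_j)$ and is
therefore null-homotopic. Hence the edge path is homotopic to $\gamma$.
\end{proof}

Let $P_m$ be the law of $G_m$. For a diffeomorphism $f$ of $S$ we have
$P_{f_*m} = f_*P_m$, because the construction uses only the metric. Diffeomorphisms isotopic
to the identity act trivially on $\Omega$. So $P_m$ depends only on the point $X \in \TT$
represented by $m$, and the map $X \mapsto P_X$ is $\Mod$-equivariant.

In the next lemma the configuration $\Pi$ is fixed and the metric varies.

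\begin{lemma}\label{local}
Let $e$ be a pair, let $0 \le \eta \le 1/20$, and let $m, m'$ be hyperbolic metrics. Suppose
that on $B_m(x_e, 2)$ the lengths of a tangent vector for $m$ and $m'$ differ by a factor of
at most $\exp\eta$. Then $|\theta_m(e) - \theta_{m'}(e)| \le 340\,\eta$.
\end{lemma}

\begin{proof}
Write $x = x_e$ and let $p \in B_m(x, 3/4)$. A path from $p$ which leaves $B_m(x,2)$ has
length at least $\frac54 \exp(-\eta) > 1$ for both metrics. So paths from $p$ of length at
most $1$, and loops at $p$ of length at most $2$, stay in $B_m(x,2)$, whichever metric
measures them. As $\exp\eta - 1 \le 2\eta$, it follows that

\smallskip\noindent
$(*)$ the numbers $\min\{\inj(p), 1\}$ and $\min\{\operatorname{dist}(p, A), 1\}$, for any
finite set $A \subset S$, change by at most $2\eta$ when $m$ is replaced by $m'$.

\smallskip
Let $y$ be the position of the other point of $e$. If $d_m(x,y) \ge 1/2$, then
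$d_{m'}(x,y) > 6\delta$ by $(*)$, and both angles vanish. So assume $d_m(x,y) < 1/2$.

Let $\xi = (p,t)$ be either point of $e$. Let $z$ realize the maximum defining $v(\xi)$ for
one of the two metrics. By $(*)$ we have $d_m(p,z) \le 2\delta + 2\eta \le 1/5$, so $(*)$
applies to $z$ as well. For the other metric, $z$ lies within $2\eta$ of the closed ball of
radius $2\delta$ about $p$. Hence $|v_m(\xi) - v_{m'}(\xi)| \le 4\eta$.

Thus $a(\xi)$ changes by at most $8\eta + 4\eta/\delta = 88\eta$. The last factor of
$\theta$ changes by at most $2\eta/\delta = 40\eta$. Finally
$\frac{\pi}{2}(88 + 88 + 40) < 340$.
\end{proof}

\section{The map to a Hilbert sphere}

Define $\Phi : \TT \to \ell^2(\Omega)$ by $\Phi(X)(\omega) = \sqrt{P_X(\omega)}$. This map is
equivariant and takes values in the unit sphere. This section is devoted to the estimate on
which the rest of the paper depends.

\begin{theorem}\label{lip}
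There is an absolute constant $L$ such that $\|\Phi(X) - \Phi(X')\| \le L\, d(X,X')$ for all
$X, X' \in \TT$.
\end{theorem}

We first compare two nearby metrics. The argument is the usual one for the Hellinger
distance between product measures.

\begin{lemma}\label{hell}
Let $m, m'$ be hyperbolic metrics with the same area form, for which lengths differ by a
factor of at most $2$. Using the same process $\Pi$ for both, we have
$$\big\|\sqrt{P_m} - \sqrt{P_{m'}}\big\|^2 \le
\EE \sum_e \big(\theta_m(e) - \theta_{m'}(e)\big)^2.$$
\end{lemma}

\begin{proof}
Write $\theta, \theta'$ for the two angles. Given $\Pi$, let ${\mathcal E}$ be the finite set
of pairs on which $\theta$ or $\theta'$ is positive. If both are positive on $e$, then the
two shortest geodesics form a loop at $x_e$ of $m$-length less than
$18\delta < 1 < 2\inj_m(x_e)$. So they are homotopic with fixed end points. Thus each
$e \in {\mathcal E}$ has a well defined homotopy class of paths, and each subset
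$E \subset {\mathcal E}$ defines one marked graph $[E]$, which serves for both metrics.

Let $Q(E)$ and $Q'(E)$ be the conditional probabilities that exactly $E$ is selected. By
independence,
$$\sum_E \sqrt{Q(E)Q'(E)} = \prod_{e \in {\mathcal E}} \cos\big(\theta(e) - \theta'(e)\big)
\ge 1 - \frac12 \sum_e \big(\theta(e) - \theta'(e)\big)^2.$$
Here we used that the cosines lie in $[0,1]$. For $\omega \in \Omega$ we have
$P_m(\omega) = \EE\sum_{[E] = \omega} Q(E)$, and similarly for $m'$. So the Cauchy--Schwarz
inequality gives
$$\sqrt{P_m(\omega) P_{m'}(\omega)} \ge \EE \sum_{[E] = \omega} \sqrt{Q(E)Q'(E)}.$$
By Lemma \ref{carry}, almost surely $[E] \in \Omega$ whenever $Q(E) > 0$. Now sum over
$\omega$, and use
$\|\sqrt{P_m} - \sqrt{P_{m'}}\|^2 = 2 - 2\sum_\omega \sqrt{P_m(\omega)P_{m'}(\omega)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Take a smooth path $X_s$ $(0 \le s \le 1)$ from $X$ to $X'$, and represent it by metrics
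$m_s$ as in (F1). They have a common area form, so one process $\Pi$ serves for all $s$.
Write $\theta_s = \theta_{m_s}$, and let $H_s$ be the function of Lemma \ref{mean} for $m_s$
and $h_s$.

The logarithm of the $m_s$-length of a fixed tangent vector has derivative at most
$|h_s|/2$ in absolute value. So by Lemma \ref{local} the function $s \mapsto \theta_s(e)$ is
Lipschitz, and $|\partial_s \theta_s(e)| \le 170\, H_s(x_e)$ wherever the derivative exists.
Since $\theta_s(e) \ge 0$, the derivative vanishes almost everywhere on the set where
$\theta_s(e) = 0$. Hence for $s < s'$,
$$|\theta_s(e) - \theta_{s'}(e)| \le
170 \int_s^{s'} H_u(x_e)\, {\bf 1}_{\{\theta_u(e) > 0\}}\, du.$$
By Lemmas \ref{count} and \ref{mean}, for each $u$ we have
$$\EE \sum_e H_u(x_e)^2\, {\bf 1}_{\{\theta_u(e) > 0\}} \le C_1 C_2 \|h_u\|^2.$$
If $s' - s$ is small, Lemma \ref{hell} applies to $m_s$ and $m_{s'}$. Together with
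Minkowski's inequality it gives
$$\|\Phi(X_s) - \Phi(X_{s'})\| \le 170 \sqrt{C_1C_2} \int_s^{s'} \|h_u\|\, du.$$
Sum over a fine subdivision of $[0,1]$ and take the infimum over all paths. The theorem
follows with $L = 170\sqrt{C_1C_2}$.
\end{proof}

\section{Subgroups with a spectral gap}

We can now prove Theorem \ref{main}(1), with $c = 2/L^2$.

\begin{theorem}\label{gap}
Let $\mu$ be a symmetric probability measure on $\Mod$ and let $X \in \overline{\TT}$. Then
$$\sum_\varphi \mu(\varphi)\, d(X,\varphi X)^2 \ge \frac{2}{L^2}\,(1 - r(\mu)).$$
If $\varphi, \psi$ form a basis of a free group of rank two, then
$d(X,\varphi X)^2 + d(X,\psi X)^2 \ge (4 - 2\sqrt3)/L^2$.
\end{theorem}

\begin{proof}
The square root of the left side is either identically infinite or $2$-Lipschitz in $X$. So
we may assume that $X \in \TT$. Let $\sigma$ be the representation of $\Mod$ on
$\ell^2(\Omega)$. By Lemma \ref{stab} it is a direct sum of representations $\ell^2(\Mod/A)$
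with $A$ amenable. These are weakly contained in the regular representation
\cite[Appendices F and G]{BHV}, so $\|\sigma(\mu)\| \le r(\mu)$. With $u = \Phi(X)$,
Theorem \ref{lip} gives
$$L^2 \sum_\varphi \mu(\varphi)\, d(X,\varphi X)^2 \ge
\sum_\varphi \mu(\varphi) \|\sigma(\varphi) u - u\|^2
= 2 - 2\langle \sigma(\mu)u, u\rangle \ge 2 - 2r(\mu).$$
For the last assertion let $\mu$ be uniform on $\varphi^{\pm1}, \psi^{\pm1}$. Then
$r(\mu) = \sqrt3/2$ by \cite{Ke}.
\end{proof}

\begin{corollary}
Theorem \ref{gap} holds for hyperbolic surfaces of any genus with any finite number of
punctures, with $L$ replaced by $\sqrt2\, L$.
\end{corollary}

\begin{proof}
Join two copies of the punctured surface by nodes at corresponding punctures, and let $S$ be
the closed surface obtained by opening the nodes. The classes in $\Mod$ which preserve both
halves and induce the same class on each form a group. It maps onto the mapping class group
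of the punctured surface. Lift $\mu$ to a symmetric probability measure $\tilde\mu$ on this
group. Comparing return probabilities gives $r(\tilde\mu) \le r(\mu)$. Now apply
Theorem \ref{gap} to $\tilde\mu$ and the point $(X,X) \in \overline{\TT}$, and use (F3).
\end{proof}

Although the Margulis lemma itself is not uniform in $g$, it is uniform for linear groups of
bounded degree.

\begin{corollary}
For each $n$ there is $\varepsilon(n) > 0$, independent of $g$, with the following property.
Let $\Gamma \subset \Mod$ be generated by finitely many elements which move some
$X \in \TT$ by less than $\varepsilon(n)$. Then every representation of $\Gamma$ of dimension
$n$, over any field, has virtually solvable image.
\end{corollary}

\begin{proof}
Breuillard's strong Tits alternative \cite{Br} gives an integer $k(n)$ with this property: if
a finite subset of $\operatorname{GL}_n$ generates a group which is not virtually solvable,
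then two words of length at most $k(n)$ in its elements and their inverses form a free basis.
The same words then form a free basis in $\Gamma$, and they move $X$ by less than
$k(n)\varepsilon(n)$. For $\varepsilon(n) = 1/(2Lk(n))$ this contradicts Theorem \ref{gap}.
\end{proof}

\section{Cycles in moduli space, Part I: simplicial volume}

Let $M$ be a closed connected oriented $k$-manifold and $\rho : \pi_1(M) \to \Mod$ a
homomorphism with image $\Gamma$. Let $\widehat M$ be the corresponding $\Gamma$-cover, and
let $[M]_\Gamma \in H_k(\Gamma, {\bf R})$ be the image of the fundamental class. For a smooth
equivariant map $F : \widehat M \to \TT$, let $\Vol(F)$ be the volume of $M$ for the possibly
degenerate metric pulled back by $F$.

\begin{theorem}\label{simplicial}
The $\ell^1$-seminorm of $[M]_\Gamma$ is at most $k!\,(12L)^k \Vol(F)$.
\end{theorem}

If $\ker\rho$ is amenable, this seminorm equals $\|M\|$ by Gromov's mapping theorem
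\cite{Gr}, and we obtain Theorem \ref{second}(i). To remove the stabilizers of $\Omega$ we
use a F{\o}lner argument which goes back to Brooks \cite{Bro}.

\begin{lemma}\label{lift}
Let a discrete amenable group $A$ act properly and isometrically on a Riemannian manifold.
Let $u$ be an invariant Lipschitz function whose support is compact modulo $A$. Then there
are Lipschitz functions $u_j$ with compact support in $\Supp u$ such that
$$\sum_{a \in A} (u_j \circ a)^2 \to u^2, \qquad
\sum_{a \in A} \big(d(u_j \circ a)\big)^2 \to (du)^2$$
uniformly outside a null set. The second limit is one of quadratic forms.
\end{lemma}

\begin{proof}
Choose a relatively compact open set $W$ whose translates cover $\Supp u$. Choose a compactly
supported Lipschitz function $\beta \ge 0$ with $\sum_a \beta \circ a^{-1} = 1$ on $\Supp u$.
Let $K$ be the finite set of $a$ for which $\beta \circ a^{-1}$ is not identically zero on
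$W$. For a finite set $D \subset A$ put $u_D = u \sum_{b \in D} \beta \circ b^{-1}$.

On $W$, the function $u_D \circ a$ equals $u$ if $aK \subset D$, and vanishes if
$aK \cap D = \emptyset$. In the remaining case it and its differential are bounded
independently of $a$ and $D$. Along a right F{\o}lner sequence $D_j$, the first case occurs
for $(1 + o(1))|D_j|$ elements $a$, and the remaining case for $o(|D_j|)$ elements. So
$u_j = |D_j|^{-1/2} u_{D_j}$ has the required limits on $W$, and hence everywhere by
invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplicial}]
Give $M$ the sum of the pulled back metric and a small multiple of a fixed Riemannian metric.
Its volume is as close to $\Vol(F)$ as we wish, and $F$ is $1$-Lipschitz for it. Let
$u_\omega$ $(\omega \in \Omega)$ be the coordinates of $\Phi \circ F$, and put
$w_\omega = \max\{u_\omega - \epsilon, 0\}$. By Theorem \ref{lip},
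$\sum_\omega dw_\omega(v)^2 \le L^2|v|^2$ almost everywhere.

A compact fundamental set has compact image in $\ell^2(\Omega)$. So for small $\epsilon > 0$
we have $\sum w_\omega^2 \ge 1/2$, and only finitely many $w_\omega$ are non-zero on that
set. Hence the $\omega$ with $w_\omega \ne 0$ form finitely many $\Gamma$-orbits, and each
$w_\omega$ has compact support modulo the stabilizer of $\omega$.

Apply Lemma \ref{lift} to one $w_\omega$ from each orbit. We get finitely many compactly
supported Lipschitz functions $f_i$ with
$$R := \sum_{i,\, \gamma \in \Gamma} (f_i \circ \gamma)^2 \ge \frac14, \qquad
\sum_{i,\, \gamma \in \Gamma} d(f_i \circ \gamma)(v)^2 \le 2L^2|v|^2.$$
The functions $q_\gamma = R^{-1} \sum_i (f_i \circ \gamma^{-1})^2$ form a locally finite
equivariant partition of unity. By the Cauchy--Schwarz inequality,
$$\sum_\gamma |dq_\gamma(v)| \le 4\sqrt2\, L\, R^{-1/2} |v| \le 12 L |v|.$$

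We conclude as in Gromov's smoothing inequality \cite[\S 2.4]{Gr}. Let $b$ be a bounded
alternating homogeneous $k$-cocycle on $\Gamma$. Its value on $[M]_\Gamma$ is, up to sign,
the integral over $M$ of the invariant form
$$\sum b(\gamma_0, \dots, \gamma_k)\, q_{\gamma_0}\,
dq_{\gamma_1} \wedge \dots \wedge dq_{\gamma_k}.$$
On an orthonormal frame this form is at most $k!\,(12L)^k \|b\|_\infty$ in absolute value.
The theorem follows from the duality between the $\ell^1$-seminorm and bounded cohomology.
\end{proof}

\section{Cycles in moduli space, Part II: families of curves}

Let $f : Y \to B$ be a non-isotrivial fibration of genus $g \ge 2$ from a smooth complex
projective surface to a smooth curve. If $Y' \to B'$ is its relatively minimal semistable
model after a base change of degree $n$, then $\kappa(f) = K_{Y'/B'}^2/n$. By Wolpert
\cite{Wo1}, the Weil--Petersson form extends to the moduli space of stable curves as a
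positive current with continuous potentials, whose class is an absolute multiple of
$\kappa_1$. So the moduli map of $f$ has Weil--Petersson area $C_3\,\kappa(f)$, with $C_3$
absolute.

The {\it base orbifold} of $f$ is obtained from $B$ as follows. Remove each point whose local
monodromy has infinite order in $\Mod$. Give every other point the order of its local
monodromy. The monodromy is then defined on the orbifold fundamental group $\Lambda$, and is
injective on the local groups. So its kernel $N$ is torsion free and the orbifold has a
smooth universal cover.

Where the local monodromy is finite, the stable reduction is smooth. Hence the moduli map
lifts to an equivariant holomorphic map $F$ from the universal cover to $\TT$. Since $F$ is
not constant and $\TT$ is a bounded domain, this cover is $\HH$, and $\Lambda$ is a Fuchsian
group of finite covolume.

\begin{theorem}\label{family}
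We have $2C_3L^2\,\kappa(f) \ge \lambda_0(\HH/N)\, \area(\HH/\Lambda)$.
\end{theorem}

\begin{proof}
Let $u_\omega$ be the coordinates of $\Phi \circ F$. They are locally Lipschitz. Let
$\Omega_0$ be a set of representatives for the $\Lambda$-orbits in $\Omega$, and let
$\Lambda_\omega$ be the stabilizer of $\omega$. As $F$ is holomorphic, the integral of
$|dF|^2$ over $\HH/\Lambda$ is twice its area. Unfolding and applying Theorem \ref{lip}, we
get
$$\sum_{\omega \in \Omega_0} \int_{\HH/\Lambda_\omega} u_\omega^2 = \area(\HH/\Lambda),
\qquad
\sum_{\omega \in \Omega_0} \int_{\HH/\Lambda_\omega} |du_\omega|^2 \le 2C_3L^2 \kappa(f).$$
It remains to see that
\begin{equation}\label{rayleigh}
\int_{\HH/\Lambda_\omega} |du|^2 \ge \lambda_0(\HH/N) \int_{\HH/\Lambda_\omega} u^2
\end{equation}
for $u = u_\omega$. Both integrals are finite and $\HH/\Lambda_\omega$ is complete. So, after
multiplying by cut-off functions, we may assume that $u$ has compact support. The group
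$A = \Lambda_\omega/N$ acts properly and faithfully on $\HH/N$, and it is amenable by
Lemma \ref{stab}. The functions $u_j$ of Lemma \ref{lift} have compact support in $\HH/N$, so
$\int |du_j|^2 \ge \lambda_0(\HH/N) \int u_j^2$. Letting $j \to \infty$ gives
\eqref{rayleigh}.
\end{proof}

\begin{corollary}\label{exponent}
Let $e(N) \in [0,1]$ be the critical exponent of $N$. Then $\kappa(f) \ge c\,(1 - e(N))$ with
$c > 0$ absolute. In particular $\kappa(f) \ge c$ if the monodromy is injective on $\Lambda$.
\end{corollary}

\begin{proof}
By the Elstrodt--Patterson formula (see \cite{Su}), $\lambda_0(\HH/N)$ equals $1/4$ if
$e(N) \le 1/2$, and $e(N)(1 - e(N))$ otherwise. In both cases it is at least $(1 - e(N))/4$.
Also $\area(\HH/\Lambda) \ge \pi/21$ by Siegel's bound.
\end{proof}

\begin{remark}\label{last}
By Corollary \ref{exponent}, a sequence of fibrations with $\kappa(f) \to 0$ must have
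$e(N) \to 1$. We have not excluded such a sequence. Non-amenability of the monodromy group is
not enough for this purpose: by Theorem \ref{gap}, the groups of Example \ref{example} are
non-amenable subgroups with two generators whose spectral radii tend to $1$ as $g$ grows. A
lower bound for all $f$ would have to use more about the monodromy of complete holomorphic
curves than we have used here.
\end{remark}

\end{document}
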